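\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\pf{\noindent{\it Proof.\/} }
\def\endpf{\hfill$\bullet$\medskip}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\title{The Depth of Normal Domains\\ with Straightening Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible dimensions $d$ and depths $e<d$ of homogeneous
algebras with straightening laws which are normal domains. In characteristic
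zero such an algebra exists if and only if $e\ge 4$, and in positive
characteristic if and only if $e\ge 3$. Hence Hibi's conjecture, that a domain
with straightening laws is Cohen--Macaulay, fails in every characteristic even
for normal domains. For normal domains in characteristic zero it holds up to
dimension four, and there is a counterexample of dimension five with twelve
generators. The lower bound comes from the Picard variety of a hyperplane
section. The examples come from a pencil of elliptic curves and from modular
invariant theory.
\end{abstract}

\section*{Introduction}

A good first example of a straightening law is provided by the Grassmannian of
planes in $k^4$. Order its six Pl\"ucker coordinates $p_{ij}$ componentwise.
Only $p_{14}$ and $p_{23}$ are incomparable, and
$$
p_{14}p_{23}=p_{13}p_{24}-p_{12}p_{34}.
$$
Each term on the right is a product of comparable coordinates, the smaller of
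which lies below both $p_{14}$ and $p_{23}$. The monomials supported on chains
form a basis of the coordinate ring, and the ring degenerates to the
Stanley--Reisner ring of the poset. The latter is Cohen--Macaulay, and
therefore so is the coordinate ring.

The theory of {\it algebras with straightening laws} (ASL) of De Concini,
Eisenbud and Procesi \cite{DEP,Ei} turns these features into axioms. Its basic
examples are the coordinate rings of Grassmannians and of their Schubert
varieties, and Hibi's rings of distributive lattices \cite{Hi}. These are all
normal Cohen--Macaulay domains, and one would like to know how much of this is
forced by the axioms. Eisenbud \cite{Ei} conjectured that an ASL domain on a
wonderful poset is normal with rational singularities; Hibi and Watanabe
\cite{HW} found a non-normal example in dimension three. In that dimension an
ASL domain is still Cohen--Macaulay, and Hibi conjectured that this is so in
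all dimensions (see \cite{Hi,HW}).

Our aim is to decide this question for normal domains, and to find the exact
amount of depth which the axioms guarantee.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field, and let $0\le e<d$ be integers.
\begin{itemize}
\item[{\rm(i)}] A homogeneous ASL domain over $k$ of dimension $d$ and depth
$e$ exists if and only if $e\ge3$.
\item[{\rm(ii)}] If $k$ has characteristic zero, then a normal one exists if
and only if $e\ge4$.
\item[{\rm(iii)}] If $k$ has positive characteristic, then a normal one exists
if and only if $e\ge3$.
\end{itemize}
\end{thm}

Let us describe the mechanism. The poset of an ASL domain $R$ has a least
element $x_0$. The standard monomial basis shows that the divisor $x_0=0$ in
$\Proj R$ is a union of pieces whose structure sheaves have no higher
cohomology. If $R$ is normal of depth three and dimension at least four, then
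the divisor has a non-zero class in $H^1(\co)$, and this class vanishes on each
piece. We transport it to a general hyperplane section. In characteristic zero
this contradicts the fact that the Picard variety of a normal projective
variety is an abelian variety. In characteristic $p$ the Picard scheme may be
non-reduced, and quotients by $\bz/p\bz$ do have depth three. To obtain depth
four in characteristic zero, we put a straightening law on a family of cones
over $E\times\bp^m$, where the elliptic curve $E$ moves in a pencil.

We add some comments on earlier work. The depth of an ASL was compared with
that of its poset by Terai \cite{Te}. Conca and Varbaro \cite{CV} proved that
the two are equal, and we use their theorem throughout. The wider class of
prime ideals with a square-free initial ideal is discussed in \cite{CV} and
\cite{CDV}; in the latter paper Cohen--Macaulayness is conjectured when the
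projective variety is smooth. Normal domains which are not Cohen--Macaulay are
classically obtained from Segre products \cite{Ch} and from modular invariants
\cite{ES}. Our examples are of these two kinds, and the task is to make them
satisfy the straightening axioms. Part (i) of the theorem is elementary once
\cite{CV} and \cite{KS} are available. We include it for comparison and claim
no priority for it. The contribution of this paper lies in parts (ii) and
(iii).

In sections~\ref{notation} and \ref{local} we fix notation and recall how the
local cohomology of an ASL is read off from its poset. The lower bound in
characteristic zero is proved in section~\ref{vanishing}. The examples are
constructed in sections~\ref{pencils} and \ref{invariants}. In
section~\ref{conclusion} we deduce Theorem~\ref{main}, and we show that a
normal ASL domain on a distributive lattice need not have rational
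singularities.

\section{Notation}\label{notation}

The field $k$ is algebraically closed, and all posets are finite. For a graded
$k$-algebra $R=\bigoplus_{j\ge0}R_j$ with $R_0=k$, let $\fm$ be the irrelevant
ideal. The depth of $R$ is the least $i$ with $H^i_\fm(R)\ne0$. Recall that
$$
H^i(\Proj R,\co(j))=H^{i+1}_\fm(R)_j\qquad(i\ge1).
$$
We write $R\#S=\bigoplus_j R_j\otimes S_j$ for the Segre product.

The order complex $\Delta(P)$ of a poset $P$ is the simplicial complex of its
chains. The link of a face $F$ is denoted by $\lk F$. Reduced simplicial
cohomology $\rH^i$ has coefficients in $k$. In particular,
$\rH^{-1}(\lk F)\neq0$ exactly when $F$ is a maximal face.

\begin{defn}\rm
Let $P$ be a poset whose elements are elements of $R_1$. A product
$y_1\cdots y_j$ with $y_1\le\dots\le y_j$ in $P$ and $j\ge0$ is a {\it standard
monomial}. We call $R$ a {\it homogeneous ASL on $P$} if the following hold.
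\begin{itemize}
\item[(A1)] The standard monomials form a basis of $R$.
\item[(A2)] If $x,y\in P$ are incomparable, then $xy$ is a linear combination
of standard monomials $zz'$, $z\le z'$, with $z<x$ and $z<y$.
\end{itemize}
\end{defn}

From now on, ASL means homogeneous ASL.

\section{Standard monomials and local cohomology}\label{local}

Let $R$ be an ASL on $P$. We recall two basic facts.

First, let $\Omega\subset P$ be an order ideal. Then the standard monomials
whose least factor lies in $\Omega$ form a basis of $\Omega R$, and
$R/\Omega R$ is an ASL on $P\setminus\Omega$ (see \cite[\S1]{DEP}).

Second, present $R$ as a quotient of the polynomial ring on $P$, and take the
reverse lexicographic order associated with a linear extension of $P$. The
initial ideal of the defining ideal is then the Stanley--Reisner ideal of
$\Delta(P)$ (see \cite[\S3]{CV}). Thus $R$ is reduced, and $\dim R$ is the
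largest cardinality of a chain in $P$.

The main theorem of \cite{CV} states that passing to a square-free initial
ideal does not change the Hilbert functions of the local cohomology modules.
Together with Hochster's formula \cite[Theorem~5.3.8]{BH}, it gives:

\begin{thm}[\cite{CV}]
For an ASL $R$ on $P$ and every $i\ge 0$,
\begin{equation}\label{hochster}
\sum_{j\in\bz}\dim H^i_\fm(R)_{-j}\,q^j=
\sum_{F\in\Delta(P)}\dim\rH^{\,i-|F|-1}(\lk F)
\left(\frac{q}{1-q}\right)^{|F|}.
\end{equation}
\end{thm}

Suppose that $P$ has a least element $x_0$, and put
$\Gamma=\Delta(P\setminus\{x_0\})$. The link of a face not containing $x_0$ is
a cone, so only faces containing $x_0$ contribute to (\ref{hochster}). In
particular the constant term is zero, and we get:

\begin{cor}\label{acyclic}
If $P$ has a least element, then $H^1(\Proj R,\co)=0$.
\end{cor}

\begin{prop}\label{three}
Let $R$ be an ASL domain on $P$ of dimension $d\ge1$. Then $P$ has a least
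element, all maximal chains have $d$ elements, and $\depth R\ge\min(d,3)$.
\end{prop}

\pf By (A2), the product of two distinct minimal elements would be zero. So
there is a least element $x_0$. By the theorem of Kalkbrener and Sturmfels
\cite{KS}, the initial complex of a prime ideal is pure and connected in
codimension one. This applies to $\Delta(P)$, and hence $\Gamma$ has the same
two properties.

Let $i<\min(d,3)$. The terms $\rH^{-1}(\lk F)$ in (\ref{hochster}) have
$|F|=i<d$, so they vanish by purity. The only other possible term is
$\rH^0(\Gamma)$, for $i=2$ and $F=\{x_0\}$. In this case $d\ge3$, so $\Gamma$
has positive dimension and is connected.
\endpf

We shall use two standard ways of producing new ASLs.

\begin{lem}\label{segre}
Let $R$ and $S$ be ASLs on $P$ and $Q$.
\begin{itemize}
\item[{\rm(i)}] The ring $R\#S$ is an ASL on the product poset $P\times Q$.
\item[{\rm(ii)}] The polynomial ring $R[w]$ is an ASL on any poset obtained
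from $P$ by inserting an element $w$ comparable with all elements of $P$.
\end{itemize}
\end{lem}

\pf A multichain in $P\times Q$ is a pair of multichains of the same length,
which gives (A1) in (i). For any $x,y\in P$, comparable or not, $xy$ is a
combination of standard monomials $zz'$ with $z\le x,y$. The same holds in
$Q$, and therefore in $P\times Q$. For an incomparable pair the inequalities
are necessarily strict, which gives (A2). Part (ii) is clear.
\endpf

\section{A vanishing theorem in characteristic zero}\label{vanishing}

In this section $k$ has characteristic zero. We use the following facts on
Picard schemes. For a projective $k$-scheme $Z$, the Picard scheme $\Pic_Z$
exists, and its Lie algebra is functorially $H^1(Z,\co_Z)$. If $Z$ is a normal
variety, then $\Pic^0_Z$ is proper. For these statements see
\cite[\S\S8.2, 8.4]{BLR}. Finally, if $Z'\to Z$ is a surjective morphism of
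projective $k$-schemes, then the kernel of $\Pic_Z\to\Pic_{Z'}$ is quasi-affine
\cite[Expos\'e~XII, Th\'eor\`eme~1.1]{SGA}.

\begin{lem}\label{picard}
Let $W$ be a normal projective variety, $C\subset W$ a closed subscheme, and
$C'\to C$ a finite surjective morphism. If a class in $H^1(W,\co_W)$ pulls back
to zero on $C'$, then it restricts to zero on $C$.
\end{lem}

\pf Let $K$ be the identity component of the kernel of
$\Pic^0_W\to\Pic_{C'}$. The given class lies in the Lie algebra of $K$. The
group scheme $K$ is proper, and it is smooth because the characteristic is
zero. So it is an abelian variety. The homomorphism $K\to\Pic_C$ factors
through the quasi-affine kernel of $\Pic_C\to\Pic_{C'}$. It is therefore
trivial, and so is its differential.
\endpf

\begin{thm}\label{four}
Let $R$ be a normal ASL domain of dimension $d$ in characteristic zero. Then
$\depth R\ge\min(d,4)$.
\end{thm}

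\pf By Proposition~\ref{three} we may assume $d\ge4$, and we have to show that
$H^3_\fm(R)=0$. Let $P$, $x_0$ and $\Gamma$ be as above, and put
$$
b=\dim\rH^1(\Gamma),\qquad
c=\sum_{x\in P\setminus\{x_0\}}\dim\rH^0(\lk_\Gamma\{x\}).
$$
No chain with three elements is maximal, so (\ref{hochster}) reads
\begin{equation}\label{hthree}
\sum_j\dim H^3_\fm(R)_{-j}\,q^j=b\,\frac{q}{1-q}+c\,\frac{q^2}{(1-q)^2}.
\end{equation}

We first show that $c=0$. Write $R$ as a quotient of a polynomial ring $S$ in
$N$ variables. By local duality, the graded dual of $H^3_\fm(R)$ is
$M=\mathrm{Ext}^{N-3}_S(R,S(-N))$. Let $\mathfrak p$ be a prime of $R$ with
$t=\dim R/\mathfrak p\ge2$. Since $R$ is normal and $d\ge4$, we have
$$
\depth R_{\mathfrak p}\ge\min(2,d-t)>3-t.
$$
Local duality at $\mathfrak p$ now gives $M_{\mathfrak p}=0$. Thus
$\dim M\le1$, and the Hilbert function of $M$ is bounded. By (\ref{hthree})
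this forces $c=0$.

It remains to show that $b=0$. Put $X=\Proj R$ and $Y=\Proj(R/x_0R)$. We apply
(\ref{hthree}) to $R$, and (\ref{hochster}) with $i=2$ to the ASL $R/x_0R$,
whose order complex is $\Gamma$. Since $c=0$, we obtain
\begin{equation}\label{dims}
\begin{gathered}
\dim H^2(X,\co_X(-2))=\dim H^2(X,\co_X(-1))=b,\\
\dim H^1(Y,\co_Y)=b,\qquad H^1(Y,\co_Y(-1))=0.
\end{gathered}
\end{equation}
For $h\in R_1$ consider the multiplication map
\begin{equation}\label{mult}
h:\ H^2(X,\co_X(-2))\longrightarrow H^2(X,\co_X(-1)).
\end{equation}
For $h=x_0$ its kernel is the image of $H^1(Y,\co_Y(-1))$. By (\ref{dims}), the
map is bijective for $h=x_0$, and hence for general $h$.

Fix a general $h$, and let $W\subset X$ be its zero scheme. By the theorems of
Bertini and Seidenberg \cite{Se}, $W$ is a normal irreducible variety.
Moreover, $W$ is not contained in $Y$, and it contains no component of the
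reduced scheme $Y$. Let $C=W\cap Y$ be the scheme theoretic intersection. We
have a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\to&\co_X(-1)&\stackrel{x_0}{\longrightarrow}&\co_X&\to&\co_Y&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\co_W(-1)&\stackrel{x_0}{\longrightarrow}&\co_W&\to&\co_C&\to&0.
\end{array}
$$
Since (\ref{mult}) is surjective, the restriction map
$H^2(X,\co_X(-1))\to H^2(W,\co_W(-1))$ is zero. Let $\alpha\in H^1(Y,\co_Y)$.
By the diagram, the connecting homomorphism of the lower row kills
$\alpha|_C$. So there is a class $\beta\in H^1(W,\co_W)$ with
$\beta|_C=\alpha|_C$.

We now decompose $Y$. For a minimal element $a$ of $P\setminus\{x_0\}$, put
$$
\Omega_a=\{x\in P\mid x\not\ge a\},\qquad Y_a=\Proj(R/\Omega_aR).
$$
The sets $\Omega_a$ are order ideals with intersection $\{x_0\}$. The standard
monomial bases of the ideals $\Omega_aR$ show that
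$\bigcap_a\Omega_aR=x_0R$. Hence $Y=\bigcup_aY_a$, and the morphism
$$
C'=\coprod_a\,(Y_a\cap W)\longrightarrow C
$$
is finite and surjective. The ring $R/\Omega_aR$ is an ASL on a poset with
least element $a$, so $\alpha|_{Y_a}=0$ by Corollary~\ref{acyclic}. Therefore
$\beta$ pulls back to zero on $C'$, and Lemma~\ref{picard} gives
$\alpha|_C=\beta|_C=0$.

Finally, the sequence $0\to\co_Y(-1)\to\co_Y\to\co_C\to0$ and (\ref{dims})
show that $H^1(Y,\co_Y)\to H^1(C,\co_C)$ is injective. Thus $\alpha=0$. This
proves $b=0$.
\endpf

\section{Straightening laws on pencils}\label{pencils}

In this section the characteristic is arbitrary. Fix $n\in\{1,2\}$ and
$m\ge0$. Let $A$ be the subalgebra of $k[T,a_1^{\pm1},\dots,a_n^{\pm1}]$
generated by
$$
x_0=T,\qquad x_i^{+}=Ta_i,\qquad x_i^-=Ta_i^{-1}\qquad(1\le i\le n),
$$
graded by the exponent of $T$. Let $Q$ be the set of these generators, with
the order
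$$
x_0<x_1^\pm<\dots<x_n^\pm .
$$
The only incomparable pairs are $x_i^+,x_i^-$, and they satisfy
$x_i^+x_i^-=x_0^2$. The monomials $T^ja^\nu$ with $\sum_i|\nu_i|\le j$ form a
basis of $A$, and each of them is a standard monomial in exactly one way. So
$A$ is an ASL domain on $Q$. It is normal, being the semigroup ring of all
lattice points in a rational polyhedral cone.

Put $\ell=\sum_i(x_i^++x_i^-)$, and consider the pencil spanned by $x_0$ and
$\ell$:
$$
B=A[u,v]/(vx_0-u\ell).
$$

\begin{lem}\label{rees}
The ring $B$ is a domain, and it is normal if $n=2$. It has a basis consisting
of the elements $u^av^b\mu$, where $a,b\ge0$ and $\mu$ is a standard monomial of
$A$ which does not involve $x_0$ if $b>0$.
\end{lem}

\pf The ring $A/x_0A=k[x_1^\pm,\dots,x_n^\pm]/(x_1^+x_1^-,\dots,x_n^+x_n^-)$ is
reduced, and none of its minimal primes contains $\ell$. So $x_0,\ell$ is a
regular sequence. Consequently the Rees algebra of $I=(x_0,\ell)$ coincides
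with its symmetric algebra, which is $B$ (see \cite[\S5.5]{HS}). In particular
$B$ is a domain.

Let $n=2$. Then $\Proj(A/x_0A)$ is a cycle of four coordinate lines in $\bp^3$.
The plane $\ell=0$ avoids the coordinate points, so it meets the cycle in four
reduced points. Thus the complete intersection $A/I$ is generically reduced,
and hence reduced. The associated graded ring of $I$ is a polynomial ring over
$A/I$, so it is reduced too. If $f\in I^j\setminus I^{j+1}$, it follows that
$f^N\notin I^{jN+1}$ for all $N\ge 1$, so $f$ is not integral over $I^{j+1}$.
All powers of $I$ are therefore integrally closed. Since $A$ is normal, the
Rees algebra $B$ is normal (see \cite[\S5.2]{HS}).

The listed elements span $B$, by induction on $b$, because the relation
$vx_0=u\ell$ lowers the exponent of $v$. They form a basis of $A[u,v]/(vx_0)$.
This ring has the same Hilbert series as $B$, since both are quotients of the
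domain $A[u,v]$ by a non-zero quadric. Hence they form a basis of $B$.
\endpf

Let $B_{(j)}$ be the image of $A_j\otimes k[u,v]$ in $B$, and define
$$
R_{n,m}=\bigoplus_{j\ge0}B_{(j)}\otimes k[z_0,\dots,z_m]_j\ \subset\
B[z_0,\dots,z_m].
$$
This algebra is generated by $u$, $v$ and the elements $(x,i)=xz_i$, where
$x\in Q$ and $0\le i\le m$. We give all of them degree one, and we order the
set
$$
P_{n,m}=\{u,v\}\cup\big(Q\times\{0,\dots,m\}\big)
$$
as follows. On $Q\times\{0,\dots,m\}$ we take the product order. The element
$u$ is the least element. We put $v<(x,i)$ for all $x\ne x_0$, and $v$ is
incomparable with the elements $(x_0,i)$. This is a partial order, because
$Q\setminus\{x_0\}$ is an upper set in $Q$.

\begin{thm}\label{pencil}
The ring $R_{n,m}$ is an ASL domain on $P_{n,m}$, with
$$
\dim R_{n,m}=n+m+2,\qquad\depth R_{n,m}\le n+2.
$$
It is normal if $n=2$.
\end{thm}

\pf Give $B[z_0,\dots,z_m]$ the $\bz$-grading in which $B_{(j)}$ has degree $j$
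and the $z_i$ have degree $-1$. Then $R_{n,m}$ is the part of degree zero, so it
is a direct summand. By Lemma~\ref{rees} it is a domain, and it is normal for
$n=2$.

A standard monomial on $P_{n,m}$ has the form
$$
u^av^b(y_1,i_1)\cdots(y_j,i_j)=(u^av^by_1\cdots y_j)\otimes z_{i_1}\cdots z_{i_j}.
$$
Here $y_1\le\dots\le y_j$ and $i_1\le\dots\le i_j$, and no $y_s$ equals $x_0$ if
$b>0$. So (A1) follows from Lemma~\ref{rees}. For an incomparable pair in
$Q\times\{0,\dots,m\}$, axiom (A2) holds already in $A\#k[z_0,\dots,z_m]$, by
Lemma~\ref{segre}. The remaining incomparable pairs satisfy
$$
v\cdot(x_0,i)=\sum_{x\in Q\setminus\{x_0\}}u\cdot(x,i),
$$
which is of the required form.

The longest chains in $P_{n,m}$ have $n+m+2$ elements, and this gives the
dimension. The link of the face $\{u,v\}$ is the order complex of
$(Q\setminus\{x_0\})\times\{0,\dots,m\}$. The order complex of
$Q\setminus\{x_0\}$ is the sphere $S^{n-1}$, so the link is homeomorphic to the
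product of $S^{n-1}$ with a simplex. Thus $\rH^{n-1}(\lk\{u,v\})\ne0$, and
(\ref{hochster}) gives $H_\fm^{n+2}(R_{n,m})\ne0$.
\endpf

\begin{rem}\rm
The ring $R_{2,1}$ has twelve generators, and its straightening relations have
integer coefficients. In every characteristic it is a five-dimensional normal
domain which is not Cohen--Macaulay. Its generic fibre over $k[u,v]$ is the
cone over $E\times\bp^1$ for a quartic curve $E$ of genus one, which is the
classical type of example found in \cite{Ch}.
\end{rem}

\section{Straightening laws on modular invariants}\label{invariants}

In this section $k$ has characteristic $p>0$. We start from the well-known
straightening law on the rational normal curve of degree $p$ (cf.~\cite{Wa}).
In the ring $D=\bigoplus_jk[s,t]_{pj}$ put
$$
f_\circ=\prod_{\alpha\in\Fp}(s-\alpha t),\qquad
f_\alpha=\frac{t\,f_\circ}{s-\alpha t}\qquad(\alpha\in\Fp).
$$
Evaluation at the points $(\alpha,1)$ and $(1,0)$ shows that these forms are a
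basis of $D_1$. For $\alpha\ne\beta$ we have
$$
(\alpha-\beta)f_\alpha f_\beta=f_\circ(f_\alpha-f_\beta).
$$
Hence the $pj+1$ monomials $f_\circ^{\,j-i}f_\alpha^{\,i}$ span $D_j$, and they
form a basis by dimension count. So $D$ is an ASL on the poset
$V=\{\circ\}\cup\Fp$, in which $\circ$ is the least element and $\Fp$ is an
antichain. The additive group $G=\Fp$ acts on $D$ by $s\mapsto s-gt$,
$t\mapsto t$. It fixes $f_\circ$ and sends $f_\alpha$ to $f_{\alpha+g}$.

Fix $r\ge2$, and let $S$ be the Segre product of $r$ copies of $D$. This is a
normal domain, and by Lemma~\ref{segre} it is an ASL on $Q=V^r$. We denote the
least element of $Q$ by $x_0$. The diagonal action of $G$ on $S$ permutes $Q$
and preserves its order.

\begin{lem}\label{free}
Let $x_0\ne x\le y$ in $Q$, and let $g\in G$ be non-zero. Then $gx$ and $y$ are
incomparable, and $(gx)\,y\in x_0S$.
\end{lem}

\pf In each coordinate in which $x$ is not $\circ$, the entries of $gx$ and $y$
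are distinct elements of $\Fp$. In the other coordinates $gx$ is $\circ$. So the
only common lower bound of $gx$ and $y$ is $x_0$. Neither of them equals $x_0$,
so they are incomparable, and (A2) gives the second assertion.
\endpf

Let $P=Q/G$, with $Gx\le Gy$ if $gx\le y$ for some $g\in G$. Given a multichain
in $P$, choose a lift of its largest element. By Lemma~\ref{free}, the next
element has a unique lift below the chosen one, and so on. Therefore the
multichains in $P$ correspond bijectively to the $G$-orbits of multichains in
$Q$.

For a standard monomial $\mu$ of $S$, let $\overline\mu$ be the sum of the
distinct elements of its orbit. We identify $Gx\in P$ with $\overline x$.

\begin{thm}\label{modular}
The ring of invariants $R=S^G$ is a normal ASL domain on $P$, of dimension
$r+1$ and depth $3$.
\end{thm}

\pf As the ring of invariants of a finite group acting on a normal domain, $R$
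is a normal domain, and $\dim R=\dim S=r+1$. The group permutes the standard
monomials of $S$, so the orbit sums $\overline\mu$ form a basis of $R$. Those
which involve $x_0$ form a basis of $x_0R=x_0S\cap R$.

Let $x_0\ne y_1\le\dots\le y_j$ in $Q$. Expand
$\overline y_1\cdots\overline y_j$ as the sum of the products
$(g_1y_1)\cdots(g_jy_j)$ with $g_1,\dots,g_j\in G$. The terms with
$g_1=\dots=g_j$ add up to $\overline{y_1\cdots y_j}$. By Lemma~\ref{free}, all
other terms lie in $x_0S$. Hence
\begin{equation}\label{congruence}
\overline y_1\cdots\overline y_j\equiv\overline{y_1\cdots y_j}\pmod{x_0R}.
\end{equation}
It follows that the standard monomials on $P\setminus\{x_0\}$ map to a basis of
$R/x_0R$. Since $x_0$ is not a zero divisor, (A1) follows by induction on the
degree.

Suppose that $Gx$ and $Gy$ are incomparable. Then $\overline x\,\overline y$ is
a sum of products of incomparable elements of $Q$. So it is a linear
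combination of standard monomials $zz'$ of $S$ with $Gz<Gx$ and $Gz<Gy$. Being
invariant, it is a combination of their orbit sums. By (\ref{congruence}), each
such orbit sum differs from $\overline z\,\overline{z'}$ by an element of
$x_0R_1$; for $z=x_0$ the two are equal. The space $x_0R_1$ is spanned by
standard monomials on $P$ with least factor $x_0$. This proves (A2).

The complex $\Delta(Q\setminus\{x_0\})$ is the barycentric subdivision of the
join of $r$ copies of the discrete set $\Fp$. It is connected because $r\ge2$.
An element of $G$ which stabilizes a non-empty chain fixes each of its members,
so $G$ acts freely on the geometric realization. By the correspondence of
chains, the quotient is $\Gamma=\Delta(P\setminus\{x_0\})$. Thus
$\pi_1(\Gamma)$ maps onto $G$, and
$$
\rH^1(\Gamma)=\mathrm{Hom}(\pi_1(\Gamma),k)\ne0.
$$
The face $\{x_0\}$ in (\ref{hochster}) now gives $H^3_\fm(R)\ne0$. By
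Proposition~\ref{three}, the depth is exactly three.
\endpf

\begin{rem}\rm
For $p=2$ and $r=3$ the poset $P$ has fourteen elements, and $\Gamma$ is a
triangulation of the real projective plane. The use of orbit sums of chains
goes back to the work of Garsia and Stanton \cite{GS} on Stanley--Reisner
rings. For the depth of modular invariant rings in general, see \cite{ES}.
\end{rem}

\section{Depth and singularities}\label{conclusion}

\noindent{\it Proof of Theorem~\ref{main}.\/} Since $e<d$, the conditions on $e$
are necessary by Proposition~\ref{three} and Theorem~\ref{four}.

For the converse, recall from Lemma~\ref{segre} that a polynomial variable can
be adjoined to an ASL as a new largest element. This preserves integrality and
normality, and it raises both dimension and depth by one.

(i) By Theorem~\ref{pencil} and Proposition~\ref{three}, the domain $R_{1,d-e}$
has dimension $d-e+3$ and depth $3$. Adjoin $e-3$ variables.

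(ii) By Theorems~\ref{pencil} and \ref{four}, the normal domain $R_{2,d-e}$ has
dimension $d-e+4$ and depth $4$. Adjoin $e-4$ variables.

(iii) Take $r=d-e+2$ in Theorem~\ref{modular}, and adjoin $e-3$ variables.
\endpf

The pencil construction also shows that the second half of Eisenbud's
conjecture cannot be rescued by assuming the first half, even for distributive
lattices.

\begin{cor}
In characteristic zero there is an ASL on a distributive lattice which is a
normal complete intersection domain and does not have rational singularities.
\end{cor}

\pf Take $n=2$, so that $R_{2,0}\cong B$. By Theorem~\ref{pencil} and
Lemma~\ref{segre}, the ring $B[w_1,w_2,w_3]$ is a normal ASL domain on the
distributive lattice
$$
u<\{v,x_0\}<w_1<\{x_1^+,x_1^-\}<w_2<\{x_2^+,x_2^-\}<w_3.
$$
It has dimension seven and is defined by three quadrics in ten variables, so it
is a complete intersection.

If it had rational singularities, then so would $B$ and its localization
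$B\otimes_{k[u,v]}k(u,v)$. The latter is a graded complete intersection of two
quadrics in four variables over $k(u,v)$, and hence has $a$-invariant zero.
But a graded ring with rational singularities has negative $a$-invariant, by
the theorem of Flenner and Watanabe \cite{Fl,Wa2}.
\endpf

\end{document}
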